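\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{example}{Example}
\numberwithin{equation}{section}
\newcommand{\Q}{{\sf Q}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Pyr}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Cutting Words and Two Exponential Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An exponential structure $\Q=(\Q_1,\Q_2,\ldots)$ determines integers
$r_n(\Q_n)$, which agree up to sign with its M\"obius numbers. For the posets
$\Pi_n^{(r)}$ of $r$-divisible partitions and $\Q_n^{(r)}$ of $r$-partitions,
Jin interpreted these integers by pyramids. She related the pyramids
bijectively to permutations with a prescribed descent set and to complete
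non-ambiguous trees, and she obtained a bijection between complete
non-ambiguous forests and pairs of permutations with no common rise. We derive
all these results from one telescoping sum and one remark: a word can be cut
or glued in front of a minimal letter without creating a rise. The
Cartier--Foata identity is not needed, and the bijection between forests and
pairs of permutations passes through no intermediate object.
\end{abstract}

\maketitle

\section{Introduction}

The lattices $\Pi_1,\Pi_2,\ldots$ of set partitions are the model for
Stanley's \emph{exponential structures} $\Q=(\Q_1,\Q_2,\ldots)$; see
\cite{St78} and \cite[Section 5.5]{EC2}. All that we need from such a structure
is the number $M(n)$ of minimal elements of $\Q_n$. Put $M(0)=1$ and
$N_n=n!\,M(n)$, and define $r_n(\Q_n)$ by
\begin{equation}\label{E:def}
\sum_{n\ge1}r_n(\Q_n)\frac{z^n}{N_n}=-\log F(z),\qquad
F(z)=\sum_{n\ge0}(-1)^n\frac{z^n}{N_n}.
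\end{equation}
Stanley showed that $(-1)^nr_n(\Q_n)$ is the M\"obius number of $\Q_n$ with a
least element adjoined. Throughout, $r\ge2$ is fixed and $\Q_n$ is one of two
posets, each ordered by refinement.
\begin{enumerate}
\item[(I)] $\Pi_n^{(r)}$ consists of the partitions of $[rn]$ in which $r$
divides the size of every block. A minimal element is a partition into blocks
of size $r$, so $N_n=(rn)!/r!^n$.
\item[(II)] $\Q_n^{(r)}$ consists of the sets of $r$-tuples
$(B_1,\ldots,B_r)$ of sets of equal size such that, for every $j$, the $j$-th
components form a partition of $[n]$. A minimal element is a set of $n$ points
of $[n]^r$ on which every coordinate takes each value once, so $N_n=n!^r$.
\end{enumerate}

Jin \cite{Jin} applied the theory of heaps \cite{Vi} to both posets and proved
three theorems. First, $r_n(\Pi_n^{(r)})$ is the generalized Euler number
$E_{rn-1}$, which she showed by way of pyramids. (This value goes back to
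Sylvester for $r=2$ and to Stanley in general, see \cite{ER}; a shelling proof
by Welker is discussed in \cite{Jin}.) Second, $r_n(\Q_n^{(r)})$ counts
pyramids, and for $r=2$ these correspond to the complete non-ambiguous trees of
Aval, Boussicault, Bouvel and Silimbani \cite{ABBS}. Third, complete
non-ambiguous forests are in bijection with the pairs of permutations with no
common rise of Carlitz, Scoville and Vaughan \cite{CSV}. Such a bijection had
been requested in \cite{ABBS}. B\'enyi and Nagy \cite{BN} later gave a more
direct one, which replaces heaps by labelled forests and builds on their
bijection for $\Gamma$-free matrices. The trees have also been related to
descending chains in $\Q_n^{(2)}$ \cite{Ai}, and to sandpile configurations and
acyclic orientations of permutation graphs \cite{DSSS,SZ}.

Here we prove the three theorems, with all the bijections, by working with
words. The numerical identities already have short proofs by generating
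functions, so the gain is in the bijective statements. A pair of permutations
with no common rise is a word of points in the plane. If it begins with its
point of least abscissa we cut it before its point of least ordinate, and vice
versa, and we repeat this in both factors. The pattern of cuts is a complete
non-ambiguous tree, and one short induction shows that every tree arises once.

Several ingredients are borrowed. Deleting the root of a tree and splitting a
pyramid at one of its pieces are the recursive steps of \cite[Lemma 6]{Jin},
and a similar splitting of chains appears in \cite{Ai}. Lemma~\ref{L:pyr} is a
case of a known correspondence between words and acyclic orientations; see
\cite[Section 4]{At}, where it is attributed to Steingr\'{\i}msson.
Lemma~\ref{L:count} is inclusion--exclusion of the kind familiar from
\cite{CSV,St78}. Cutting a permutation at its minimum, or at its left-to-right
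minima, is classical \cite[Chapter 1]{EC1}. Our contribution is to perform the
recursion on the word itself, with the two coordinates exchanging roles. We
claim a simpler description and proof, not that the resulting maps differ from
the composite maps of \cite{Jin}. No result from the literature is used in the
proofs.

Section~\ref{S:words} contains the cut and its connection with pyramids and
with $r_n(\Q_n)$. Sections~\ref{S:Pi} and~\ref{S:Q} treat the two posets, and
forests are the subject of Subsection~\ref{S:forest}.

\section{Words, pyramids and the cut}\label{S:words}

Let $L$ be a finite nonempty poset. Its subsets carry the induced order.

\begin{definition}
A \emph{word} on $L$ is a list $w=w_1\cdots w_n$ containing each element of $L$
once. It has a \emph{rise} at $i$ if $w_i<w_{i+1}$. We write $\W(L)$ for the
set of words with no rise, and $\W(L,p)$ for the set of those that begin
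with~$p$.
\end{definition}

Given distinct $p,q\in L$, the symbol $\bigsqcup$ will denote a disjoint union
over all partitions of $L$ into a part $U$ containing $p$ and a part $V$
containing $q$.

\begin{lemma}\label{L:cut}
If $p$ and $q$ are distinct minimal elements of $L$, then $(u,v)\mapsto uv$ is
a bijection
\[
\bigsqcup\ \W(U,p)\times\W(V,q)\longrightarrow\W(L,p).
\]
If $|L|\ge2$ and $p$ is the only minimal element, then $\W(L,p)$ is empty.
\end{lemma}

\begin{proof}
No letter is smaller than $q$, so gluing $u$ to $v$ creates no rise. The
inverse map cuts the word just before $q$. If $p$ is the only minimal element,
it is smaller than whichever letter follows it.
\end{proof}

\subsection{Connection between words and pyramids}

Two elements of $L$ \emph{cross} if they are incomparable. Let $G(L)$ be the
graph on $L$ whose edges are the crossing pairs.

\begin{definition}
A \emph{heap} on $L$ is a second partial order $\preceq$ on $L$ such that
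crossing elements are $\preceq$-comparable and the two elements of each
$\preceq$-cover cross. It is a \emph{pyramid with apex $p$} if $p$ is its only
maximal element. The set of these pyramids is denoted by $\Pyr(L,p)$.
\end{definition}

These are the heaps of \cite{Vi,Jin} in which each piece from $L$ occurs once.
Directing every edge of $G(L)$ towards its $\preceq$-smaller end identifies
heaps with acyclic orientations of $G(L)$; the order is recovered as
reachability. Thus $\Pyr(L,p)$ is the set of acyclic orientations in which
every vertex can be reached from $p$. For a word $w$ on $L$, let $H(w)$ be the
orientation that directs every edge from the earlier letter to the later one.

\begin{lemma}\label{L:pyr}
If $p$ is minimal in $L$, then $H$ is a bijection from $\W(L,p)$ to
$\Pyr(L,p)$.
\end{lemma}

\begin{proof}
We use induction on $|L|$, the case $|L|=1$ being trivial. Let $|L|\ge2$. If
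$p$ is the only minimal element, it crosses nothing and both sets are empty.
Otherwise choose a second minimal element $q$, and note that it crosses $p$.

\emph{Stack} a pyramid in $\Pyr(U,p)$ on one in $\Pyr(V,q)$ by directing all
edges between $U$ and $V$ towards $V$. The result is acyclic and contains the
edge $p\to q$, so it lies in $\Pyr(L,p)$, and $V$ is the set of vertices
reachable from $q$. Conversely, given a pyramid in $\Pyr(L,p)$, let $V$ be the
set of vertices reachable from $q$ and let $U=L\setminus V$. Then $p\in U$ by
acyclicity, and no edge leaves $V$. So the restrictions to $U$ and $V$ are
pyramids with apexes $p$ and $q$, and stacking them gives back the pyramid.
Hence stacking is a bijection
$\bigsqcup\Pyr(U,p)\times\Pyr(V,q)\to\Pyr(L,p)$. Since $H(uv)$ is $H(u)$
stacked on $H(v)$, Lemma~\ref{L:cut} completes the induction.
\end{proof}

\subsection{Connection between $r_n(\Q_n)$ and words}

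Each minimal element $L$ of $\Q_n$ is a set of $n$ letters. We order these
letters and mark one of them.
\begin{enumerate}
\item[(I)] The letters are blocks, and $B<B'$ means $\min B>\max B'$. The
marked block contains $rn$.
\item[(II)] The letters are points, and $a<b$ means that $a_j<b_j$ for all $j$.
The marked point has first coordinate~$1$.
\end{enumerate}
In both cases the marked letter $p_L$ is minimal in $L$, and crossing has the
same meaning as in \cite{Jin}. An \emph{arrangement of size $n$} is a word on
some minimal element of $\Q_n$. Exactly one arrangement of each size is
increasing, and it begins with the marked letter.

\begin{lemma}\label{L:count}
In both cases $r_n(\Q_n)=\sum_L|\W(L,p_L)|$, summed over the minimal elements
$L$ of $\Q_n$.
\end{lemma}

\begin{proof}
Call the sum $c_n$. Fix $n$ and consider only the arrangements of size $n$ that
begin with the marked letter. For $1\le k\le n$, let $d_k$ count those whose
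set of rises is $\{i:k\le i<n\}$, and put $d_{n+1}=0$. Then $d_k+d_{k+1}$
counts those in which the first $k$ letters have no rise and the last $n-k$
letters increase.

To build such an arrangement, choose the integers that occur in the first $k$
letters, separately for each coordinate in case (II). As the marked letter
comes first, there are $\binom{rn-1}{rk-1}$ choices in case (I) and
$\binom{n-1}{k-1}\binom nk^{r-1}$ in case (II). Only the relative order of the
integers matters, so the first $k$ letters can then be formed in $c_k$ ways,
and the others in one way. In both cases this gives
\[
d_k+d_{k+1}=\frac kn\cdot\frac{N_n}{N_kN_{n-k}}\,c_k .
\]
The alternating sum $\sum_{k=1}^n(-1)^{k-1}(d_k+d_{k+1})$ telescopes to
$d_1=1$. Multiplying by $(-1)^{n-1}n/N_n$, we get
\[
\sum_{k=1}^n\frac{k\,c_k}{N_k}\cdot\frac{(-1)^{n-k}}{N_{n-k}}
=-\frac{(-1)^nn}{N_n}.
\]
This says that $C(z)=\sum_{n\ge1}c_nz^n/N_n$ satisfies $C'F=-F'$. Hence
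$C=-\log F$, which is \eqref{E:def}.
\end{proof}

\section{On the poset $\Pi_n^{(r)}$}\label{S:Pi}

The generalized Euler number $E_{rn-1}$ is the number of permutations of
$[rn-1]$ with descent set $D=\{r,2r,\ldots,rn-r\}$. The next statement combines
Theorem~1 and Lemmas~2 and~3 of \cite{Jin}.

\begin{theorem}\label{T:Pi}
We have $r_n(\Pi_n^{(r)})=E_{rn-1}$. Moreover, the permutations counted by
$E_{rn-1}$ are in bijection with the pyramids whose pieces are the blocks of a
partition of $[rn]$ into $r$-sets and whose apex contains~$rn$.
\end{theorem}

\begin{proof}
Given an arrangement $w_1\cdots w_n$ with $rn\in w_1$, write out the blocks
$w_n,\ldots,w_1$ in this order, each one increasingly. This produces, once
each, the permutations of $[rn]$ that end in $rn$ and have all their descents
in $D$. There is a descent between the blocks $w_{i+1}$ and $w_i$ exactly when
$\max w_{i+1}>\min w_i$, that is, when $w$ has no rise at $i$. After deleting
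the final entry $rn$, the words of Lemma~\ref{L:count} therefore become the
permutations of $[rn-1]$ with descent set $D$. Lemma~\ref{L:pyr} turns the same
words into the pyramids.
\end{proof}

\section{On the poset $\Q_n^{(r)}$}\label{S:Q}

The \emph{paths} of an $(r-1)$-tuple $(\sigma_1,\ldots,\sigma_{r-1})$ of
permutations of $[n]$ are the points
\[
(m,\ \sigma_1(m),\ \sigma_2\sigma_1(m),\ \ldots,\
\sigma_{r-1}\cdots\sigma_1(m)),\qquad m\in[n].
\]
Each minimal element of $\Q_n^{(r)}$ is the set of paths of exactly one tuple.
For $r=2$ it is the \emph{diagram} $\{(m,\sigma(m)):m\in[n]\}$ of a permutation
$\sigma$.

\begin{definition}
Let $A\subset\mathbb Z^2$ be finite and nonempty. The \emph{children} of
$(x,y)\in A$ are the nearest point $(x,y')\in A$ with $y'>y$ in its
\emph{column} and the nearest point $(x',y)\in A$ with $x'>x$ in its
\emph{row}, when these exist. We call $A$ a \emph{forest} if no point has two
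parents and every point has $0$ or $2$ children. A point with no parent is a
\emph{root}, and a point with no children is a \emph{leaf}. A \emph{tree} is a
forest with one root.
\end{definition}

In a line (a row or a column) that meets a forest, the last point is a leaf and
the other points are ancestors of it. So the set $L$ of leaves is
\emph{generic}, meaning that no line contains two of its points, and the forest
meets the same lines as $L$. The \emph{complete non-ambiguous} forests and
trees of \cite{ABBS}, with coordinates counted from $1$ as in \cite{BN}, are
the forests and trees that skip no line. Equivalently, their leaves form the
diagram of a permutation. A tree with $n$ leaves has size $2n-1$.

The following is Theorem~4 of \cite{Jin}, together with the bijection of her
Lemma~6.

\begin{theorem}\label{T:Q}
The number $r_n(\Q_n^{(r)})$ counts the pyramids whose pieces are the paths of
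an $(r-1)$-tuple of permutations of $[n]$ and whose apex is the path starting
from $1$. For $r=2$ these pyramids are in bijection with the complete
non-ambiguous trees of size $2n-1$, which are therefore counted by
$r_n(\Q_n^{(2)})$.
\end{theorem}

The first assertion is immediate from Lemmas~\ref{L:count} and~\ref{L:pyr}. The
second will follow from Lemma~\ref{L:tree}.

\subsection{From words to trees}

Let $L\subset\mathbb Z^2$ be finite, nonempty and generic, ordered as in (II).
Write $\T(L)$ for the set of trees with leaf set $L$. We use two simple facts.
\begin{enumerate}
\item[(a)] \emph{The forests with leaf set $L$ are the unions of trees whose
leaf sets partition $L$, and these trees are unique.} Indeed, points of a
forest on a common line lie in the same component, so each component is a tree
in its own right. Conversely, trees on disjoint subsets of $L$ share no line,
so taking their union changes the children of no point.
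\item[(b)] Let $p=p(L)$ and $q=q(L)$ be the points of $L$ with least abscissa
and least ordinate, and let $o(L)$ be the point in the column of $p$ and the
row of $q$. \emph{Every tree in $\T(L)$ has root $o(L)$}, because coordinates
weakly increase from parent to child and the tree meets the same lines as $L$.
\end{enumerate}

Both $p$ and $q$ are minimal in $L$, and if $p=q$ there is no other minimal
element. For $w\in\W(L,p)\cup\W(L,q)$ we define a set $t(w)$ of points. If
$|L|=1$, put $t(w)=L$. Otherwise $p\neq q$ by Lemma~\ref{L:cut}. Cut $w$ just
before whichever of $p,q$ is not its first letter, call the two factors $w'$
and $w''$, and put
\begin{equation}\label{E:t}
t(w)=\{o(L)\}\cup t(w')\cup t(w'').
\end{equation}
The recursion makes sense because one factor begins with its letter of least
abscissa and the other begins with its letter of least ordinate.

\begin{lemma}\label{L:tree}
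The map $t$ is a bijection from $\W(L,p)$ to $\T(L)$, and also a bijection from
$\W(L,q)$ to $\T(L)$.
\end{lemma}

\begin{proof}
We prove both claims by induction on $|L|$. If $p=q$, then by (b) the root of
any tree is the leaf $p$. So there is one word and one tree when $|L|=1$, and
there is neither when $|L|\ge2$.

Let $p\ne q$ and $o=o(L)$. We claim that $(S,T)\mapsto\{o\}\cup S\cup T$ is a
bijection
\begin{equation}\label{E:root}
\bigsqcup\ \T(U)\times\T(V)\longrightarrow\T(L).
\end{equation}
The point $o$ comes first in its row and in its column, so adding or deleting
it changes the children of no other point. Given $S$ and $T$, their union is a
forest by (a). It does not contain $o$, since $S$ avoids the row of $q$ and $T$
avoids the column of $p$. By (b), the root of $S$ lies in the column of $p$ and
the root of $T$ lies in the row of $q$. These roots become the two children of
$o$, so we obtain a tree. Conversely, deleting the root $o$ from a tree in
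$\T(L)$ leaves two trees. One contains the rest of the column of $o$, and hence
$p$. The other contains the rest of its row, and hence $q$. This proves the
claim.

By Lemma~\ref{L:cut}, as $(u,v)$ runs through $\bigsqcup\W(U,p)\times\W(V,q)$,
the word $uv$ runs once through $\W(L,p)$ and the word $vu$ runs once through
$\W(L,q)$. Since $p=p(U)$ and $q=q(V)$, the pair $(t(u),t(v))$ runs once
through the left side of \eqref{E:root}, by induction. By \eqref{E:t}, its
image in $\T(L)$ is $t(uv)=t(vu)$.
\end{proof}

If $L$ is the diagram of a permutation, then $p(L)$ is the path starting from
$1$. Lemmas~\ref{L:pyr} and~\ref{L:tree} give bijections from $\W(L,p(L))$ to
$\Pyr(L,p(L))$ and to $\T(L)$. This finishes the proof of Theorem~\ref{T:Q}.

\subsection{From pairs of permutations to forests}\label{S:forest}

A pair $(\pi,\xi)$ of permutations of $[n]$ has a \emph{common rise} at $i$ if
$\pi_i<\pi_{i+1}$ and $\xi_i<\xi_{i+1}$. We now prove Theorem~7 of \cite{Jin},
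including the refinement by leaves that is stated in \cite{BN}.

\begin{theorem}\label{T:forest}
The pairs $(\pi,\xi)$ of permutations of $[n]$ with no common rise are in
bijection with the complete non-ambiguous forests with $n$ leaves. The leaves
of the forest corresponding to $(\pi,\xi)$ are the points $(\pi_i,\xi_i)$.
\end{theorem}

\begin{proof}
Read the pair as the word $w=(\pi_1,\xi_1)\cdots(\pi_n,\xi_n)$. The pairs with
no common rise are then the elements of the sets $\W(L)$, where $L$ ranges over
the diagrams of permutations of $[n]$. Fix $L$.

Cut $w\in\W(L)$ before each left-to-right minimum of $\pi$. This gives
$w=u_1\cdots u_k$ with $u_i\in\W(L_i,p(L_i))$, where $\{L_1,\ldots,L_k\}$ is a
partition of $L$. Conversely, take any partition of $L$ and one such word on
each block. Exactly one concatenation of these words is cut back into them,
namely the one in which the abscissae of the first letters decrease. It has no
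rise, since the abscissa drops at every junction. By Lemma~\ref{L:tree} and
(a), the map
\[
w\longmapsto t(u_1)\cup\cdots\cup t(u_k)
\]
is therefore a bijection from $\W(L)$ to the set of forests with leaf set $L$.
\end{proof}

Unwinding \eqref{E:t} gives the inverse map. Take the trees by decreasing
abscissa of the root, and list the leaves of each in depth-first order. At the
root go along the column first, and at every other internal point go straight
on before turning.

\begin{example}
The pair $(561243,\,625314)$ has no common rise. With brackets showing the
cuts, its word is
\[
\bigl[(5,6)\,(6,2)\bigr]\quad
\Bigl[\bigl[(1,5)\,(2,3)\bigr]\ \bigl[(4,1)\,(3,4)\bigr]\Bigr].
\]
Each pair of brackets contributes the coordinatewise minimum of the letters it
encloses. So the internal points are $(5,2)$, $(1,1)$, $(1,3)$ and $(3,1)$.
They are drawn as $\circ$ below, and the leaves as $\bullet$.
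\[
\begin{array}{c|cccccc}
y\backslash x&1&2&3&4&5&6\\ \hline
1&\circ&\cdot&\circ&\bullet&\cdot&\cdot\\
2&\cdot&\cdot&\cdot&\cdot&\circ&\bullet\\
3&\circ&\bullet&\cdot&\cdot&\cdot&\cdot\\
4&\cdot&\cdot&\bullet&\cdot&\cdot&\cdot\\
5&\bullet&\cdot&\cdot&\cdot&\cdot&\cdot\\
6&\cdot&\cdot&\cdot&\cdot&\bullet&\cdot
\end{array}
\]
\end{example}

\end{document}
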